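\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{amsthm}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Simpler Proof That the 2-Cops-Move Cop Number Is at Most 3 on the Torus, Klein Bottle, and Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lehner and Sun proved that three cops can catch a robber on any graph embeddable on the torus, Klein bottle, or projective plane, even if only two of them may move at a time. We give a shorter, self-contained proof, based on one height function on a periodic strip and one relay manoeuvre between two cops. It includes a short proof of the planar case, which is due to Gonz\'alez Hermosillo de la Maza and Mohar.
\end{abstract}

\section{Introduction}

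In the game of cops and robber, several cops and one robber take turns moving along the edges of a graph, and the cops try to land on the robber. The game goes back to Quilliot~\cite{Quilliot} and to Nowakowski and Winkler~\cite{NW}. The least number of cops who can force a capture on $G$ is the \emph{cop number} $c(G)$, introduced by Aigner and Fromme~\cite{AF}.

Graphs on simple surfaces need few cops. Aigner and Fromme showed that three suffice in the plane, and Lehner~\cite{Lehner} obtained the same bound on the torus. The survey~\cite{BM} describes related work on other surfaces.

Write $c_k(G)$ for the number of cops needed when at most $k$ of them may move in a turn. The case $k=1$ was first studied by Offner and Ojakian~\cite{OO}, and Gao and Yang~\cite{GY} found a planar graph with $c_1(G)\geq 4$. In contrast, Gonz\'alez Hermosillo de la Maza and Mohar~\cite{GM} proved that $c_2(G)\leq 3$ for planar graphs. Lehner and Sun~\cite{LS} extended this as follows.

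\begin{theorem}[Lehner and Sun]\label{thm:main}
If a finite connected graph $G$ embeds on the torus, the Klein bottle, or the projective plane, then $c_2(G)\leq 3$.
\end{theorem}

We give a simpler proof of this theorem. Its outline is that of~\cite{LS}. The robber is confined to a periodic strip in a cover, the periodic geodesics in the strip are grouped into bands, and two cops advance from band to band while the third guards the far side. The idea of letting two cops take over from each other at a chosen level also comes from~\cite{LS}. We borrow teleportation from~\cite{Lehner}, and from~\cite{GM} the principle that a spare cop can travel whenever a guard is able to rest.

There are three simplifications. First, all geodesics that we guard in the strip are ascending paths of one height function, the average of two Busemann functions. They can therefore be spliced wherever they meet, and the periodic ones are the directed cycles of a finite graph. This replaces the analysis of bypaths, almost periodic paths and wide shadows in~\cite{LS}; see Section~\ref{sec:heights}. Second, the two guards are steered by two integer counters, and every advance is an instance of the same manoeuvre, Lemma~\ref{lem:relay}. Third, where~\cite{LS} finishes by entering the proof of the planar theorem in~\cite{GM}, we give a direct argument in Section~\ref{sec:traps}. It combines the path guarding of~\cite{AF} with two standard tools for planar graphs: the fundamental cycles of Lipton and Tarjan~\cite{LT}, and rightmost shortest path trees as used by Klein~\cite{Klein}. No earlier result about the game is assumed.

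\section{Preliminaries}

Graphs on which the game is played are simple, connected and locally finite, and edges are drawn as polygonal arcs. A function on the vertices is \emph{Lipschitz} if it changes by at most $1$ along each edge.

The cops choose their starting vertices first. We write $r$ for the current vertex of the robber. A \emph{turn} consists of a move of the robber, who may stay put, and the answer of the cops. Positions are described between turns. We say that \emph{the cops win} if three cops can force a capture with at most two of them moving in each turn. A cop who can catch the robber always does so.

\subsection{Covers}

Let $\hat G$ be a cover of $G$. The cops may pick any lift of the robber's starting vertex and then lift his moves to $\hat G$. They may also regard each cop as standing on any lift of his vertex. Changing this lift is called \emph{teleporting}, and it is not a move. A capture in $\hat G$ projects to a capture in $G$, so the cops win on $G$ if they win on $\hat G$ with teleportation~\cite{Lehner}.

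The Klein bottle is doubly covered by the torus, and the projective plane by the sphere. Passing to a component of the lifted graph, as in~\cite{CFJT}, we see that it suffices to prove Theorem~\ref{thm:main} for planar graphs and for non-planar graphs on the torus.

\subsection{Counters}

The next lemma supplies the turns in which a guard can rest.

\begin{lemma}\label{lem:counters}
Let $m$ and $n$ be integer-valued Lipschitz functions with $n-1\leq m\leq n$. Let $\lambda$ and $\rho$ be integer counters satisfying
\begin{equation}\label{eq:counters}
m(r)\leq\lambda\leq n(r)\leq\rho\leq m(r)+1.
\end{equation}
After each robber move, \eqref{eq:counters} can be restored by changing each counter by at most $1$. Suppose that a counter is changed only when necessary, and call a turn \emph{free} if at least one counter is unchanged. If $n(r)$ stays bounded, then infinitely many turns are free.
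\end{lemma}

\begin{proof}
The first claim holds because $m$ and $n$ are Lipschitz. Since $\rho-\lambda\in\{0,1\}$, the counters never move in opposite directions. Suppose both have just increased, so that $\lambda=m(r)$ and $\rho=n(r)$, and let $r'$ be the robber's next vertex. If $m(r)<n(r)$, then $\lambda\leq n(r')$. If $m(r)=n(r)$, then $\rho\leq m(r')+1$. So the counters do not both decrease in the next turn. An infinite run of non-free turns would thus be eventually monotone, and $n(r)$ would be unbounded.
\end{proof}

\section{Heights, Lanes and Bands}\label{sec:heights}

Let $G$ be a non-planar graph drawn on the torus $\mathbb R^2/\mathbb Z^2$. Every face is a disc, since otherwise $G$ could be drawn on a cylinder. Hence the preimage $\hat G$ of $G$ in the plane is connected. A \emph{bypath} of a geodesic $P$ is a path of length at least $2$ which meets $P$ exactly in its two ends and is as long as the segment of $P$ between them.

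\begin{lemma}\label{lem:boundary}
There is a geodesic double ray $L$ in $\hat G$ which is invariant under a non-zero translation $\sigma\in\mathbb Z^2$ and has no bypath leaving on its right side.
\end{lemma}

\begin{proof}
For a closed walk $W$ in $G$, let $x(W)$ be the horizontal displacement of a lift of $W$. The ratio $x(W)/|W|$ attains a maximum $\kappa>0$, since closed walks decompose into cycles and walks of length $2$. Call $W$ \emph{optimal} if $x(W)=\kappa|W|$. Call an oriented edge \emph{good} if it lies on an optimal closed walk.

Every closed walk $W$ of good edges is optimal. Indeed, complete each of its edges to an optimal closed walk. The added walks combine into a closed walk $W'$ with $x(W)+x(W')=\kappa(|W|+|W'|)$, so both $W$ and $W'$ are optimal.

Start with a good edge, and always continue along the good edge that makes the sharpest right turn. Eventually we repeat a closed walk $W$. Let $L$ be a lift of its two-way infinite repetition, and let $\sigma$ be the translation given by $W$. Any walk from $v$ to $\sigma^k v$ has length at least $k|W|$, so $L$ is a geodesic. Substituting a bypath into sufficiently many periods of $L$ gives an optimal closed walk in $G$. The first edge of a bypath is therefore good, and cannot leave $L$ on the right.
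\end{proof}

Let $\sigma$ move $L$ forward by $p$ steps. Take a translate $R$ of $L$ lying to its right, so far away that every vertex of $G$ has a lift between $L$ and $R$ at distance more than $5p$ from both. Let $H$ be the subgraph of $\hat G$ in the closed strip between $L$ and $R$. It is connected, and $H/\sigma$ is a finite graph drawn in an annulus. We picture $\sigma$ as pointing upwards, and $d$ denotes distance in $H$.

Number the vertices of $L$ upwards as $L(z)$, $z\in\mathbb Z$, and put
\[
g(v)=\min_z\bigl(z+d(L(z),v)\bigr).
\]
As $L$ is a geodesic, the minimum exists and is attained for all small enough $z$. The function $g$ is Lipschitz, with $g(L(z))=z$ and $g(\sigma v)=g(v)+p$. It must therefore increase at every step of $R$, and we number $R$ so that $g(R(z))=z$. Put
\[
f(v)=\max_z\bigl(z-d(v,R(z))\bigr),\qquad h(v)=\frac{f(v)+g(v)}2,\qquad K=\{v: f(v)=g(v)\}.
\]
Here $f\leq g$, the maximum is attained for all large enough $z$, and $R\subseteq K$. The \emph{height} $h$ is Lipschitz, takes values in $\frac12\mathbb Z$, is integral on $K$, and satisfies $h(\sigma v)=h(v)+p$.

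An edge along which $h$ increases by $1$ is \emph{rising}. We direct it upwards, and directed paths are understood to consist of rising edges. Both $f$ and $g$ increase along a rising edge, so if one end is in $K$ then so is the other. A \emph{line} is a directed double ray $P$ in $K$, and $P(z)$ is its vertex of height $z$.

A line separates the strip into a left and a right side; the words `left' and `right' are always meant strictly. We write $P\leq P'$ if no vertex of $P'$ is left of $P$. Two lines can only meet at equal heights, so they can be spliced at any common vertex. In particular, choosing the left or the right vertex at each height gives lines $P\wedge P'$ and $P\vee P'$.

\begin{lemma}\label{lem:lines}
\begin{enumerate}
\item[(a)] $L$ and $R$ are lines. Every vertex of $K$, and every rising edge in $K$, lies on a line which begins along $L$ and ends along $R$.
\item[(b)] Let the lines $P$ and $P'$ agree at all heights from $k$ to $k'$, where $k$ or $k'$ may be infinite. A vertex $v$ with $k<h(v)<k'$ is left of, on, or right of $P$ exactly when the same holds for $P'$.
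\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v\in K$. For small $z$ and large $z'$ we have $d(L(z),v)+d(v,R(z'))=z'-z$. Hence $f(L(z))=z$, which gives $L\subseteq K$ by periodicity. Moreover, shortest paths from $L(z)$ to $v$ and from $v$ to $R(z')$ are directed, and we extend them along $L$ and $R$. For an edge, splice lines through its two ends.

(b) By splicing and symmetry we may assume $k'=\infty$. If the claim fails, then $v$ lies in a region between $P$ and $P'$ whose boundary vertices have height at most $k$. For large $z'$, a shortest path from $v$ to $R(z')$ contains such a boundary vertex $w$. Then $f(v)=h(w)-d(v,w)$ and $g(v)\leq h(w)+d(v,w)$, so $h(v)\leq k$, a contradiction.
\end{proof}

By~(b), a cop on a line may \emph{reroute} it far above or far below himself and the robber without changing the side on which the robber lies. By~(a), he can in this way make it begin along $L$. Taking $\wedge$ with the old line ensures that the new line is nowhere further right.

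A \emph{lane} is a $\sigma$-invariant line. Lanes correspond exactly to the directed cycles of $H/\sigma$. Indeed, such a cycle is a non-contractible simple closed curve in the annulus, so it winds around once. Its lift meets a line running from $L$ to $R$, and hence lies in $K$. There are thus finitely many lanes, and we fix a maximal chain
\[
L=N_0<N_1<\dots<N_q=R
\]
of them. From now on, `lane' refers to a member of this chain. Cut the chain between $N_j$ and $N_{j+1}$ whenever these are disjoint. The pieces $B_0,B_1,\dots$ are the \emph{bands}. We write $B_b^-$ and $B_b^+$ for the first and last lane of $B_b$.

\begin{lemma}\label{lem:bands}
\begin{enumerate}
\item[(a)] The open region between $N_j$ and $N_{j+1}$ contains no infinite directed path. No rising edge drawn in it ends on $N_j$ or starts on $N_{j+1}$.
\item[(b)] No rising edge enters $B_b^+$ from the right.
\item[(c)] From every vertex of $K$ which is not right of $B_b^+$ there is a directed path to $B_b^-$.
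\item[(d)] $B_0$ consists of $L$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By maximality, $N_j$ and $N_{j+1}$ give the only directed cycles in the closed part of the annulus between them. An infinite directed path would give another. Suppose a rising edge $e$ in the region ends on $N_j$. Take a line which begins along $L$, passes through $e$, and then follows $N_j$. Apply $\vee N_j$ and $\wedge N_{j+1}$ to it. The result contains $e$ and agrees with $N_j$ outside a finite segment. So $e$ lies on a directed cycle in this part of the annulus, a contradiction. The last claim is symmetric.

Part~(b) follows from~(a), as $B_b^+$ is disjoint from the next lane. For~(c), follow a line ending along $R$ until it meets $B_b^+$. Then move left lane by lane, using that consecutive lanes of a band meet periodically. For~(d), if $N_1$ met $L$ it would contain a bypath on the right of $L$.
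\end{proof}

Everything in the strip except~(d) is preserved by the \emph{half-turn} which exchanges left with right and up with down, and replaces $(f,g,h)$ by $(-g,-f,-h)$.

\section{Rightmost Trees and Trapping Strategies}\label{sec:traps}

Let $J$ be a connected subgraph of the plane graph on which the game is played. Fix a vertex $s$ of $J$ and write $|v|=d_J(s,v)$. For a path $P$ put $a(P)=\int_P x\,dy$. By Green's theorem, $a$ is positive on a counter-clockwise cycle. For each $v\neq s$, take a shortest $s$--$v$ path in $J$ with the largest value of $a$, and let the parent of $v$ be its predecessor on this path. This defines a \emph{rightmost tree} $T$. By induction, the path $T_v$ from $s$ to $v$ in $T$ is a shortest path maximising $a$.

For an edge $uv\notin T$, let $C(uv)$ be the cycle in $T+uv$. We allow $uv$ to be an auxiliary edge drawn in a face of $J$; such edges are never used for moves or distances.

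A cop \emph{tracks} a path $P$ starting at $s$ if he stands $|r|$ steps along $P$, or at its end if $P$ is shorter. This target moves by at most one step per turn. So if $P$ is finite, a cop who walks along $P$ from $s$ eventually tracks it, provided he is given infinitely many moves.

\begin{lemma}\label{lem:disc}
Suppose that the robber is strictly inside $C(uv)$, that $s$ is not, and that $J$ contains all of the finitely many vertices and edges inside $C(uv)$. If two cops track paths beginning with $T_u$ and $T_v$, respectively, then the cops win.
\end{lemma}

\begin{proof}
Name $u$ and $v$ so that the inside of $C=C(uv)$ is on the right when we walk along $T_u$ and then from $u$ to $v$. We claim that
\begin{equation}\label{eq:noentry}
\text{no edge $xy$ of $J$ has $x$ strictly inside $C$, $y\in T_u\cap C$, and $|y|=|x|+1$.}
\end{equation}
Otherwise $T_x+xy$ is a shortest path to $y$. Together with $T_y$ it forms a cycle which lies in the disc bounded by $C$ and contains the last edge of $T_y$. The inside of this cycle is on the right of that edge. Hence $a(T_x+xy)>a(T_y)$, a contradiction.

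Use Lemma~\ref{lem:counters} with $m(v)=|v|-1$ and $n(v)=|v|$, so that $\rho=|r|$. The second cop keeps tracking his path. The first cop stands $\lambda$ steps along his path, or at its end, and so may be one step behind. By~\eqref{eq:noentry}, the robber is still caught if he steps onto $C$. Thus there are infinitely many free turns, in which the third cop may move.

Triangulate the inside of $C$ with auxiliary edges. We show by induction on the number of triangles that the cops win from any such position. Let $uvw$ be the triangle at $uv$. The third cop uses the free turns to walk to $s$ and then along $T_w$ until he tracks it. Modulo $2$, the cycle $C$ is the sum of this triangle, $C(uw)$ and $C(wv)$, where a tree edge contributes nothing. So unless the robber is caught, he is strictly inside $C(uw)$ or $C(wv)$. Each of these cycles encloses fewer triangles than $C$, and has its inside on the right of $u\to w$ or $w\to v$, respectively. In the first case the third cop replaces the second. In the second case he replaces the first, and we reset $\lambda$ to $|r|$.
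\end{proof}

\begin{corollary}[\cite{GM}]\label{cor:planar}
If $G$ is finite and planar, then $c_2(G)\leq 3$.
\end{corollary}

\begin{proof}
We may assume that $G$ has at least three vertices. Extend it by auxiliary edges to a triangulation with outer triangle $suv$, and take $J=G$. Two cops walk from $s$ until they track $T_u$ and $T_v$. If the robber is not caught, he is strictly inside $C(su)$, $C(uv)$ or $C(vs)$. Both $T_u$ and $T_v$ begin with the trivial path $T_s$, so Lemma~\ref{lem:disc} applies in each case.
\end{proof}

We now return to the strip $H$. The following lemma describes the positions that our strategy aims for.

\begin{lemma}\label{lem:trap}
Let the robber be right of a lane $N_j$ and left of a line $P$. Suppose that a cop on $N_j$ has height in $[h(r)-1,h(r)+\frac12]$, and a cop on $P$ has height within $\frac12$ of $h(r)$. The cops win if $P\leq N_{j+1}$, or if $N_j=B_b^+$ and $P\leq B_{b+1}^+$.

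Symmetrically, let the robber be left of $N_{j+1}$ and right of $P$. Suppose that a cop on $N_{j+1}$ has height in $[h(r)-\frac12,h(r)+1]$, and a cop on $P$ has height within $\frac12$ of $h(r)$. The cops win if $P\geq N_j$, or if $N_{j+1}=B_{b+1}^-$ and $P\geq B_b^-$.
\end{lemma}

\begin{proof}
By the half-turn, it suffices to prove the first statement. Reroute $P$ far below so that it begins along $L$. If $P\not\leq N_{j+1}$, use Lemma~\ref{lem:bands}(c) to reroute it far above so that it ends along $B_{b+1}^-=N_{j+1}$. Let $F$ be the open region between $N_j$ and $P$ which contains the robber. It is bounded by directed paths $S_1\subseteq N_j$ and $S_2\subseteq P$ with a common first vertex $s$. These either have a common last vertex or are both rays. By Lemma~\ref{lem:bands}(a) and~(b),
\begin{equation}\label{eq:region}
\text{$F$ contains no directed ray, and no rising edge drawn in $F$ ends on $N_j$.}
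\end{equation}

Let $J$ be the subgraph of $H$ in the closure of $F$, and put $\tilde h(v)=h(s)+d_J(s,v)$. Then $\tilde h\geq h$, with equality on $S_1\cup S_2$. By periodicity, all vertices of $H$ are within bounded distance of $N_j$, so $\tilde h-h$ is bounded. Along a ray on which $\tilde h$ increases at every step, $\tilde h-h$ is non-decreasing, so the ray is eventually directed. By~\eqref{eq:region}, there is no such ray in $F$.

Each of the two cops now climbs his line until his height is $\tilde h(r)$, and then keeps it equal to $\tilde h(r)$. His height is at most $\tilde h(r)$ throughout, and the lower bound in the hypothesis remains true. This keeps the robber in $F$. Indeed, suppose he steps from $v$ to a boundary vertex of height $z$. Both cops have height at most $\tilde h(v)\leq z+1$. The cop on $P$ has height at least $h(v)-\frac12\geq z-\frac32$. If the boundary vertex is on $N_j$, then $h(v)\geq z-\frac12$ by~\eqref{eq:region}, so the same bound holds for the cop on $N_j$. As their heights are integers, one of them catches the robber. A climbing cop never loses ground, and gains ground whenever $\tilde h(r)$ fails to increase. So both cops reach height $\tilde h(r)$.

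Let $T$ be a rightmost tree of $J$ rooted at $s$. Shortest paths from $s$ to the boundary are directed. Hence $T$ contains $S_2$, which is right of all competing paths. By~\eqref{eq:region} it also contains $S_1$, except for the last edge if there is one. If there is a last edge $uv$, then $C(uv)$ bounds $F$ and Lemma~\ref{lem:disc} applies.

Otherwise $S_1$ and $S_2$ are the only rays from $s$ in $T$. Call the last vertex of $T_v$ on $S_1\cup S_2$ the \emph{foot} of $v$. By K\H{o}nig's lemma, only finitely many vertices share a foot. High translates of an $L$--$R$ path in $H$ contain $S_1$--$S_2$ paths in $J$. We can therefore choose such a path whose vertices all have feet higher than $\tilde h(r)$. It contains an edge $uv$ where the foot of $u$ is on $S_1$ and the foot of $v$ is on $S_2$. The part of $C(uv)$ between these feet crosses $F$ and avoids $T_r$, so the robber is inside $C(uv)$. The cops stand below the two feet, so they track $T_u$ and $T_v$. Again Lemma~\ref{lem:disc} applies.
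\end{proof}

\section{Proof of the Main Result}\label{sec:main}

We keep the notation of Section~\ref{sec:heights}. By Corollary~\ref{cor:planar} and the discussion of covers, it remains to prove the following.

\begin{theorem}\label{thm:cover}
The cops win on $\hat G$ with teleportation.
\end{theorem}

Let $N$ be a lane and let $Q$ be the last lane of its band. Define
\[
n(v)=\lfloor h(v)\rfloor,\qquad
m(v)=\begin{cases}\lceil h(v)\rceil-1&\text{if $v$ is right of $Q$,}\\ \lfloor h(v)\rfloor&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:bands}(b), a neighbour of $Q(z)$ on the right has height in $(z-1,z+1]$. So $m$ is Lipschitz, and Lemma~\ref{lem:counters} applies. Condition~\eqref{eq:counters} now reads
\begin{equation}\label{eq:ranges}
\begin{aligned}
&h(r)-1\leq\lambda\leq h(r)&&\text{and}\quad |\rho-h(r)|\leq\tfrac12&&\text{if $r$ is right of $Q$,}\\
&\lambda=\lfloor h(r)\rfloor&&\text{and}\quad h(r)-\tfrac12\leq\rho\leq h(r)+1&&\text{otherwise.}
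\end{aligned}
\end{equation}
Resetting $\lambda$ to $n(r)$ preserves~\eqref{eq:counters}, even if we pass to a later band at the same time, since this can only increase $m$.

We say that a cop \emph{holds} $N$ if he stands at $N(\lambda)$, a second cop stands at $\Pi(\rho)$ for some line $\Pi$, and the robber is right of $N$ and left of $\Pi$. We call these two cops the \emph{holder} and the \emph{right cop}, and the third one the \emph{spare}.

The cops first arrange that the holder and the spare are both on $L=B_0^+$ (Lemma~\ref{lem:start}). These two then advance by taking over from each other (Lemma~\ref{lem:relay}). The cops win once the right cop is close (Lemma~\ref{lem:close}), and otherwise the pair can cross another band (Lemma~\ref{lem:advance}).

\begin{lemma}\label{lem:start}
The cops can reach a position in which a cop holds $L$ and the spare is on $L$.
\end{lemma}

\begin{proof}
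All cops start on the projection of $L$, which is also that of $R$. Lift the robber to a vertex of the strip at distance more than $5p$ from both. Teleport two cops onto $L$, with heights in $(n(r)-p,n(r)]$ and $[n(r),n(r)+p)$. The lower one waits while the upper one descends. Within $2p$ turns one of them has height $n(r)$, and he keeps this height from then on. The other two cops repeat the procedure on $R$. This takes at most $4p$ turns in total, so the robber is still between $L$ and $R$. Teleport the remaining cop to $L$, and put $\Pi=R$ and $\lambda=\rho=n(r)$.
\end{proof}

\begin{lemma}[Relay]\label{lem:relay}
Suppose that a cop holds $N$ and the spare is at $y\in K$. Let $N'$ be a lane such that one of the following holds.
\begin{enumerate}
\item[(A)] For some $j$ we have $y\in N_j$, $N'=N_{j+1}$ and $N\in\{N_j,N_{j+1}\}$. The lanes $N$ and $N'$ belong to the same band, and $\Pi$ lies right of this band.
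\item[(B)] $N=B_b^+$, the lane $N'$ belongs to $B_{b+1}$, and $y$ is on or between $N$ and $N'$.
\end{enumerate}
Let $k\leq h(r)$ be an integer. Without changing $\Pi$, the cops can force one of these outcomes.
\begin{enumerate}
\item[(i)] They win.
\item[(ii)] The former spare holds $N'$, the former holder is on $N$, and $h(r)\geq k$.
\item[(iii)] We have $h(r)<k$, and the holder holds $N$ with $\lambda=\lfloor h(r)\rfloor$. In case~(B), the spare is still at a vertex of $K$ on or between $N$ and $N'$.
\end{enumerate}
\end{lemma}

\begin{figure}
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\draw (0,0)--(0,4.2) node[above]{$N$};
\draw (3,0)--(3,4.2) node[above]{$N'$};
\draw (7,0)--(7,4.2) node[above]{$\Pi$};
\draw[very thick] (0,0)--(0,0.5)--(3,3.5)--(3,4.2);
\node at (2.1,3.05) {$\Gamma$};
\draw[dashed] (-0.4,2)--(7.4,2) node[right]{height $i$};
\draw[dotted] (-0.4,3.5)--(7.4,3.5) node[right]{height $t$};
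\fill (0,1.1) circle (2.5pt) node[left=2pt]{holder};
\fill (1.5,2) circle (2.5pt) node[below right]{spare};
\fill (7,1.1) circle (2.5pt) node[right=2pt]{right cop};
\draw[fill=white] (4.8,1.1) circle (2.5pt) node[right=2pt]{$r$};
\end{tikzpicture}
\caption{The relay in case~(B). Below height $i$ the holder follows the robber. Above it the spare takes over and the holder waits. Each free turn raises $i$.}
\label{fig:relay}
\end{figure}

\begin{proof}
Put $\delta=0$ in case~(A) and $\delta=1$ in case~(B). Teleport the spare by a power of $\sigma$ so that $h(y)>h(r)$. Let $\Gamma$ be the rightmost line through $y$ with $\Gamma\leq N'$. It exists because such lines are closed under $\vee$ and each height contains finitely many vertices. We have $\Gamma\geq N_j$ in case~(A) and $\Gamma\geq N$ in case~(B). By Lemma~\ref{lem:lines}(a) and the choice of $\Gamma$, it meets $N'$ at some first height $t\geq h(y)$ and follows $N'$ from there on. For the same reasons,
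\begin{equation}\label{eq:noexit}
\text{no rising edge leaves $\Gamma$ to the right at a height $z$ with $h(y)\leq z<t$.}
\end{equation}

The right cop stays at $\Pi(\rho)$, which guards $\Pi$ by~\eqref{eq:ranges}. In case~(A), a robber who steps onto $\Pi$ is right of $Q$, so the new value of $\rho$ is his height. In case~(B) the robber will always be right of $Q=N$, so $|\rho-h(r)|\leq\frac12$ before each of his moves.

\emph{First stage.} We use a third counter $i$, which starts at $h(y)$ and increases by $1$ in each free turn; see Figure~\ref{fig:relay}. The stage lasts while $i<t+\delta$. The holder and the spare stand at
\[
N\bigl(\min(\lambda,i-\delta)\bigr)\qquad\text{and}\qquad\Gamma\bigl(\max(\lambda,i-\delta)+\delta\bigr).
\]
Each of them needs at most one step per turn. They both move only if $\lambda$ and $i$ both change, and then $\rho$ does not change. So at most two cops move. We maintain that $h(r)\leq t$ and that
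\begin{equation}\label{eq:sides}
\text{the robber is right of $N$ if $\lambda\leq i$, and right of $\Gamma$ if $\lambda\geq i$.}
\end{equation}
Suppose that the robber moves from $v$ to $r$, and that $\lambda$ and $i$ are updated to $\lambda'$ and $i'$. The cops check the following possibilities in order.

\begin{enumerate}
\item \emph{The robber is on $N$ and $\lambda'\leq i$.} Then $r=N(\lambda')$ by~\eqref{eq:ranges}, and the holder catches him.

\item \emph{The robber is on $\Gamma$ and $\lambda,\lambda'\geq i$.} The spare is at $\Gamma(\lambda+\delta)$ and catches him. For $\delta=0$ this is because $r=\Gamma(\lambda')$. For $\delta=1$, let $z=h(r)\geq\lambda'\geq h(y)$. By~\eqref{eq:ranges} we have $\lambda-1\leq z\leq\lambda+2$. Moreover, $z=\lambda-1$ would require $h(v)=z+1\leq t$, which contradicts~\eqref{eq:noexit}.

\item \emph{We have $\lambda'\in\{i,i'\}$, and the robber is not right of both $N$ and $\Gamma$.} By~\eqref{eq:sides} and the first two cases, he is right of $\Gamma$ if $\lambda\geq i$, and right of $N$ otherwise. The right cop now stays put, the holder moves to $N(\lambda')$, and the spare moves to $\Gamma(\lfloor h(r)\rfloor)$. These moves are possible. For $\delta=0$ the robber is not right of $Q$, so $\lfloor h(r)\rfloor=\lambda'$, which is within $1$ of both $\lambda$ and $i$. For $\delta=1$ we have $\Gamma\geq N$, which forces $\lambda=i-1$ and $\lambda'=i$. Then the holder and spare have heights $i-1$ and $i$, and $\lfloor h(r)\rfloor\in\{i,i+1\}$. After these moves the robber is caught or lies between $N$ and $\Gamma$, and the cops win by Lemma~\ref{lem:trap}.
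\end{enumerate}

If none of these occurs, then~\eqref{eq:sides} holds for $\lambda'$ and $i'$. This is immediate when $\lambda'\in\{i,i'\}$. Otherwise either $\lambda'<i$ and $\lambda\leq i$, or $\lambda'>i'$ and $\lambda\geq i$, and it follows from the first or second case.

If $h(r)\leq t$, the cops make their regular moves. If $h(r)>t$, then $\lambda'\geq t\geq i$. So the robber is right of $\Gamma$, and hence right of $N'$ by Lemma~\ref{lem:lines}(b). The holder stays put. For $\delta=0$, the spare moves from $\Gamma(\lambda)$ to $N'(\lambda')$. For $\delta=1$, both his height and $\lfloor h(r)\rfloor$ lie in $\{t,t+1\}$, so he can move to $N'(\lfloor h(r)\rfloor)$, and we reset $\lambda$ to this height. Either way we have outcome~(ii).

Suppose the robber moves below height $k$, in this stage or the next. Before this move $\lambda\geq k-1$, so afterwards $\lambda=k-1=\lfloor h(r)\rfloor$. Since $k<h(y)\leq i$, the holder then holds $N$, and we stop with outcome~(iii). Otherwise $h(r)$ is bounded, and by Lemma~\ref{lem:counters} the counter $i$ reaches $t+\delta$. At that point $\lambda\leq t$, so the holder holds $N$, and the spare is on $N'$ at height at least $h(r)$.

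\emph{Second stage.} The holder stays at $N(\lambda)$. The spare descends $N'$ in each free turn until his height equals $\lfloor h(r)\rfloor$. Unless~(iii) occurs first, this happens eventually by Lemma~\ref{lem:counters}. The robber is then caught, or between $N$ and $N'$, or right of $N'$. In the second case the cops win by Lemma~\ref{lem:trap}. In the third we reset $\lambda$ to $\lfloor h(r)\rfloor$ and have outcome~(ii).
\end{proof}

In the next lemma, $B_{b+2}^+$ stands for $R$ if $B_{b+1}$ is the last band.

\begin{lemma}\label{lem:close}
Suppose that a cop holds $B_b^+$, the spare is at a vertex of $K$ on or between $B_b^+$ and $B_{b+1}^+$, and $\Pi\leq B_{b+2}^+$. Then the cops win.
\end{lemma}

\begin{proof}
Reroute $\Pi$ so that it follows $L$ up to some height $k\leq h(r)$. By Lemma~\ref{lem:lines}(b), no vertex left of $\Pi$ has height less than $k$. Apply Lemma~\ref{lem:relay}(B) with $N'=B_{b+1}^+$. Outcome~(iii) is impossible. In outcome~(ii) a cop holds $B_{b+1}^+$, and by~\eqref{eq:ranges} we can apply Lemma~\ref{lem:trap} with $P=\Pi$.
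\end{proof}

\begin{lemma}\label{lem:advance}
Suppose that a cop holds $B_b^+$ and the spare is on $B_b^+$. Then the cops can win, or reach a position in which a cop holds $B_{b+1}^+$ and the spare is on $B_{b+1}^+$.
\end{lemma}

\begin{proof}
If $B_{b+1}$ is the last band, Lemma~\ref{lem:close} applies. Otherwise put $M=B_{b+2}^-$. If the right cop is left of $M$, then $\Pi\wedge M$ agrees with $\Pi$ at heights $\rho-1$, $\rho$ and $\rho+1$. Since $|\rho-h(r)|\leq\frac12$, Lemma~\ref{lem:lines}(b) lets us replace $\Pi$ by $\Pi\wedge M$, and Lemma~\ref{lem:close} applies again.

So assume that the right cop is on or right of $M$. Reroute $\Pi$ far below so that it begins along $L$, and replace it by $\Pi\vee M$. This line passes through the right cop and lies right of the band $B_{b+1}$, and the robber is left of it. It follows $M$ up to height $k+1$ for some integer $k\leq h(r)$.

We apply Lemma~\ref{lem:relay} repeatedly with this $k$. For each lane $N_{j+1}$ of $B_{b+1}$ in order, two relays take the holder and the spare from $N_j$ to $N_{j+1}$. The first has $N=N_j$ and $N'=N_{j+1}$. It is of type~(B) if $N_j=B_b^+$, and of type~(A) otherwise. The second is of type~(A) with $N=N'=N_{j+1}$, and brings over the cop who was left behind. If every relay has outcome~(ii), we arrive at the desired position.

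Suppose instead that some relay has outcome~(iii). Then the right cop is on $M$ by~\eqref{eq:ranges}, and the robber is left of $M$ by Lemma~\ref{lem:lines}(b). So we may replace $\Pi$ by $M$. If the relay was of type~(B), the cops win by Lemma~\ref{lem:close}. Otherwise the holder is at height $\lfloor h(r)\rfloor$ on a lane of $B_{b+1}$. The cops then win by the second part of Lemma~\ref{lem:trap}, applied to the lane $M$ with the holder's lane as $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Start with Lemma~\ref{lem:start}, recalling that $L=B_0^+$, and apply Lemma~\ref{lem:advance} repeatedly. There are finitely many bands, and no cop can hold $R$, since no vertex of the strip is right of it. Hence the cops win. This also completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
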